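\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\dt}{\,\mathrm{d}t}
\DeclareMathOperator{\Tail}{Tail}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator*{\esssup}{ess\,sup}
\allowdisplaybreaks

\title[Sharp criteria for local boundedness]{Sharp criteria for local boundedness in the fractional porous medium equation}
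\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B65, 35R11, 31C15}
\keywords{boundedness of solutions, fast diffusion, nonlocal, Morrey spaces, capacity}

\begin{document}

\begin{abstract}
We prove that sub-solutions to fractional porous medium-type equations in the fast diffusion regime are locally bounded under a critical Morrey condition on a single time slice. This covers the endpoint Lebesgue exponent. For solutions, a capacitary condition is necessary and, if the kernel does not depend on time, also sufficient. In that case it determines the time at which a singularity disappears, up to a constant factor.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\noindent
We ask which nonnegative weak solutions of
\begin{equation}\label{pm}
\partial_t u^q-\mathcal L^s_Ku=0\qquad\text{in }\Omega_T:=\Omega\times(0,T]
\end{equation}
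are locally bounded. Here $q>1$, $s\in(0,1)$, $\Omega\subset\R^N$ is open, $N\ge2$, and
\[
-\mathcal L^s_Ku(x,t)=2\,\mathrm{P.V.}\!\int_{\R^N}(u(x,t)-u(y,t))K(x,y,t)\dy .
\]
The kernel is measurable, symmetric in $(x,y)$, and satisfies $\mathtt L^{-1}\le|x-y|^{N+2s}K(x,y,t)\le\mathtt L$ for some $\mathtt L\ge1$. The relevant exponents are
\[
q':=\frac q{q-1},\qquad q_c:=\frac{N+2s}{N-2s},\qquad r_*:=\frac{N(q-1)}{2s}.
\]
Note that $r_*\le q+1$ if and only if $q\le q_c$, and $r_*>q$ if and only if $q>N/(N-2s)$.

In the local case $s=1$, sup-estimates for large $q$ are available when $u$ is integrable to a power $r>r_*$; see Bonforte \& V\'azquez \cite{BV} and, for doubly nonlinear equations, \cite{BDGLS}. For the Cauchy problem with the Laplacian, V\'azquez \cite{V} analyzed the borderline $r=r_*$ by symmetrization. He showed that data in $L^{r_*}$ are regularized at once, while data in $L^{r_*,\infty}$ may be regularized only after a delay. He also showed that a Morrey condition is necessary for extinction in finite time. The Cauchy problem with the fractional Laplacian is studied in Lebesgue and Marcinkiewicz spaces in \cite{VV} and, recently, by Boudaoud \& de Pablo \& Quir\'os \cite{BPQ}.

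For local sub-solutions of \eqref{pm} with measurable kernels, De Filippis \cite{DF} proved boundedness when $q\le q_c$, and for $q>q_c$ under the assumption
\begin{equation}\label{old}
u\in L^r_{\loc}(\Omega_T)\qquad\text{for some }r>r_* .
\end{equation}
Her estimates only require the tail to be integrable in time. They are used in \cite{CDS} to obtain an integral Harnack inequality. Shang \& Zhang \cite{SZ} prove their counterpart for operators with $p$-growth, again under the strict inequality in \eqref{old} when $p=2$. We are not aware of any result for \eqref{pm} that goes beyond \eqref{old} in this generality.

\medskip\noindent
Our conditions involve only one time slice $u_0:=u(\cdot,0)$. We therefore work on $[0,T]$, see Definition \ref{def}; a local sub-solution in the sense of \cite{DF} fits this setting on each compact time interval. For $x_0\in\Omega$ we define the \emph{waiting time}
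\[
\tau(x_0):=\inf\big\{t\in(0,T):\ u\in L^\infty(B_\rho(x_0)\times(t,T))\text{ for some }\rho>0\big\},
\]
with $\inf\emptyset:=T$. Thus $u$ is locally bounded in $\Omega_T$ if and only if $\tau\equiv0$. The first quantity we compare with $\tau$ is the Morrey density
\[
\cM_r(u_0;x_0):=\lim_{R\to0}\ \sup_{B_\rho(x)\subset B_R(x_0)}\rho^{2s}\Big(\fint_{B_\rho(x)}u_0^r\dy\Big)^{\frac{q-1}r}.
\]

\begin{theorem}\label{th1}
Let $r>q>1$ and let $u$ be a weak sub-solution to \eqref{pm}. Then
\[
\tau(x_0)\le c\,\cM_r(u_0;x_0)\qquad\text{for every }x_0\in\Omega,
\]
with $c\equiv c(s,q,N,\mathtt L,r)$. In particular, $u$ is locally bounded in $\Omega_T$ if $u_0\in L^{r_*}_{\loc}(\Omega)$, or if $u\in L^{r_*}_{\loc}(\Omega_T)$.
\end{theorem}

\noindent
So \eqref{old} can be relaxed to $r=r_*$. For $q\le q_c$ this condition is automatic, and we recover \cite[Theorem 1.1]{DF}.

The exact condition is capacitary. Let $q>N/(N-2s)$ and $If:=|\cdot|^{2s-N}*f$. For compact $\Sigma\subset\R^N$ consider the Riesz capacity
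\[
\Cp(\Sigma):=\inf\Big\{\int_{\R^N}f^{q'}\dx:\ f\ge0,\ If\ge1\text{ on }\Sigma\Big\},
\]
and put, with the convention $0/0=0$,
\[
\cC(u_0;x_0):=\lim_{R\to0}\ \sup_{\Sigma\subset B_R(x_0)}\Big(\frac1{\Cp(\Sigma)}\int_\Sigma u_0^q\dx\Big)^{\frac1{q'}} .
\]

\begin{theorem}\label{th2}
Let $q>N/(N-2s)$. There is $c\equiv c(s,q,N,\mathtt L)$ such that for every $x_0\in\Omega$:
\begin{itemize}
\item[(i)] if $u$ is a weak super-solution to \eqref{pm}, then $\tau(x_0)\ge\min\{T,c^{-1}\cC(u_0;x_0)\}$;
\item[(ii)] if $u$ is a weak sub-solution and $K$ does not depend on $t$, then $\tau(x_0)\le c\,\cC(u_0;x_0)$.
\end{itemize}
Hence, for time-independent $K$, a weak solution is locally bounded in $\Omega_T$ if and only if $\cC(u_0;\cdot)\equiv0$.
\end{theorem}

\noindent
The same arguments identify the extinction time. Let $\dot W^{s,2}$ be the completion of $C_0^\infty(\R^N)$ under the Gagliardo seminorm.

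\begin{corollary}\label{cor}
Let $q>N/(N-2s)$, let $K$ be independent of $t$, and let $u\in L^2(0,T;\dot W^{s,2})$ be a weak solution with $\Omega=\R^N$. Put $A:=\sup_\Sigma\big(\int_\Sigma u_0^q\dx/\Cp(\Sigma)\big)^{1/q'}$. With $c\equiv c(s,q,N,\mathtt L)$, we have $u(\cdot,t)=0$ if $cA<t\le T$, and $u(\cdot,t)\ne0$ if $t<A/c$.
\end{corollary}

\noindent
Theorem \ref{th1} follows from a quantitative estimate, in which the tail is defined by \eqref{tail}.

\begin{theorem}\label{th3}
Let $r>q>1$, let $u$ be a weak sub-solution to \eqref{pm}, and let $B_R(x_0)\Subset\Omega$. Suppose that $k\ge0$ and $A>0$ satisfy
\begin{equation}\label{mor}
\rho^{2s}\Big(\fint_{B_\rho(x)}(u_0-k)_+^r\dy\Big)^{\frac{q-1}r}\le A\qquad\text{for all }B_\rho(x)\subset B_R(x_0).
\end{equation}
Then, with $c\equiv c(s,q,N,\mathtt L,r)$, whenever $cA\le t\le T$,
\begin{equation}\label{sup}
\esssup_{B_{R/2}(x_0)}u(\cdot,t)\le c\Big[k+\Big(\frac T{R^{2s}}\Big)^{\frac1{q-1}}+\Tail^{\frac1q}\big(u;B_{R/2}(x_0)\times(0,T)\big)\Big].
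\end{equation}
\end{theorem}

\begin{remark}
If $r_*>q$, then \eqref{mor} holds with $r=r_*$ and $A=c\|(u_0-k)_+\|_{L^{r_*}(B_R)}^{q-1}$. For $m>r_*$ we have $\int(u_0-k)_+^{r_*}\le k^{r_*-m}\int u_0^m$, so \eqref{sup} holds for $t\ge T/2$ with
\[
k=c\Big(\frac{R^{2s}}T\Big)^{\frac N{2s(m-r_*)}}\Big(\fint_{B_R}u_0^m\dx\Big)^{\frac1{m-r_*}} .
\]
This is the estimate of \cite[Theorem 1.2]{DF} for $q\ge q_c$, with a single time slice on the right-hand side.
\end{remark}

\begin{remark}\label{rmsharp}
For $q>q_c$, Theorem \ref{th1} is sharp in two respects: $L^{r_*}$ cannot be replaced by $L^{r_*,\infty}$, and the theorem is false for $r=q$. See Section \ref{sec5}.
\end{remark}

\begin{remark}
We do not know whether Theorem \ref{th2}(ii) holds for kernels that are merely measurable in $t$. For solutions with such kernels we obtain only $\min\{T,\cC/c\}\le\tau\le c\,\cM_r$ for every $r>q$.
\end{remark}

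\noindent
The proof of Theorem \ref{th3} does not use the parabolic Sobolev embedding. A Morrey bound forces each superlevel set to fill at most half of a small ball, and jumps out of that set then dissipate an exponentially weighted energy at a definite rate. The tail is absorbed by a time-dependent level, following Kassmann \& Weidner \cite{KW} and \cite{DF}, and levels are added scale by scale in the manner of Kilpel\"ainen \& Mal\'y \cite{KM}. Theorem \ref{th2} rests on the Maz'ya--Verbitsky characterization of trace measures \cite{MV}. Part (i) combines it with a refinement of the mass estimates of \cite{HP,CDS,SZ}, and part (ii) with a comparison of potentials. For $s=1$ the same capacity appears in Pierre's work on measure data \cite{P}.

\medskip\noindent
Section \ref{sec2} contains the preliminaries and the weighted Caccioppoli estimate. Theorems \ref{th3} and \ref{th1} are proved in Section \ref{sec3}, and Theorem \ref{th2} and Corollary \ref{cor} in Section \ref{sec4}. Section \ref{sec5} gives the examples.

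\section{Preliminaries}\label{sec2}

\subsection*{Notation}
Constants $c\ge1$ may change from line to line. They depend on $s,q,N,\mathtt L$ and, where it occurs, on $r$. Balls without a specified center are centered at $0$. We write
\[
v:=u^q,\qquad\alpha:=2sq',\qquad
\cE_t(f,\varphi):=\iint_{\R^N\times\R^N}(f(x)-f(y))(\varphi(x)-\varphi(y))K(x,y,t)\dx\dy,
\]
and
\begin{equation}\label{tail}
\Tail\big(u;B_R(x_0)\times(0,T)\big):=\int_0^T\!\!\int_{\R^N\setminus B_R(x_0)}\frac{u(y,t)}{|y-x_0|^{N+2s}}\dy\dt .
\end{equation}
The space $W_0^{s,2}(D)$ consists of the functions in $W^{s,2}(\R^N)$ that vanish a.e. outside $D$. We also use the maximal functions $Mf(x):=\sup_\rho\fint_{B_\rho(x)}|f|$ and $M_{2s}f(x):=\sup_\rho\rho^{2s}\fint_{B_\rho(x)}|f|$.

\begin{definition}\label{def}
A measurable $u:\R^N\times[0,T]\to[0,\infty)$ is a weak sub(super)-solution to \eqref{pm} if
\[
u\in C([0,T];L^{q+1}_{\loc}(\Omega))\cap L^2(0,T;W^{s,2}_{\loc}(\Omega)),\qquad\int_0^T\!\!\int_{\R^N}\frac{u\dx\dt}{1+|x|^{N+2s}}<\infty,
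\]
and
\begin{equation}\label{weak}
\int_\Omega v\varphi\dx\Big|_{t_1}^{t_2}+\int_{t_1}^{t_2}\cE_t(u,\varphi)\dt\le(\ge)\,0
\end{equation}
for all $0\le t_1<t_2\le T$ and all nonnegative $\varphi\in W^{s,2}(\R^N)\cap L^{q+1}(\R^N)$ with compact support in $\Omega$. A weak solution is both a sub- and a super-solution.
\end{definition}

\noindent
For $R,\mathtt k>0$, the function
\begin{equation}\label{scale}
\mathtt k^{-1}u\big(x_0+Rx,\ \mathtt k^{q-1}R^{2s}t\big)
\end{equation}
is again a sub(super)-solution, for a kernel with the same $\mathtt L$. This transformation divides the tail by $\mathtt k^q$, and it divides $T$ and the number $A$ in \eqref{mor} by $\mathtt k^{q-1}R^{2s}$. Recall also that $\Cp(R\Sigma)=R^{N-\alpha}\Cp(\Sigma)$.

\subsection*{Useful lemmas}
We use the following iteration lemma \cite[Lemma 6.1]{G}.

\begin{lemma}\label{il}
Let $X:[a_0,a_1]\to[0,\infty)$ be bounded, and suppose that $X(\sigma)\le\frac12X(\sigma')+C(\sigma'-\sigma)^{-m}$ for $a_0\le\sigma<\sigma'\le a_1$. Then $X(a_0)\le c(m)C(a_1-a_0)^{-m}$.
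\end{lemma}

\noindent
The next lemma collects three known results from potential theory.

\begin{lemma}\label{pot}
Let $q>N/(N-2s)$.
\begin{itemize}
\item[(a)] \cite[\S2]{MV} For $0\le\nu\in L^1(\R^N)$, let $A_1,A_2\in[0,\infty]$ be the least numbers such that
\[
\int_\Sigma\nu\dx\le A_1^{q'}\Cp(\Sigma)\ \text{ for all compact }\Sigma,\qquad I\big((I\nu)^q\big)\le A_2^q\,I\nu\ \text{ a.e.}
\]
Then $A_1/c\le A_2\le cA_1$.
\item[(b)] \cite{MW,Mu} If $w$ is a Muckenhoupt $A_1$ weight, $f\ge0$ and $m>1$, then $\int(If)^qw\lesssim\int(M_{2s}f)^qw$ and $\int(Mf)^mw\lesssim\int f^mw$, with constants independent of $f$.
\item[(c)] \cite{CK,KKL} Let $K$ be independent of $t$, let $D$ be a ball, and let $0\le f\in L^\infty(D)$. Let $Gf\in W^{s,2}_0(D)$ solve $\cE(Gf,\varphi)=\int_Df\varphi$ for all $\varphi\in W_0^{s,2}(D)$. Then $0\le Gf\le c\,I(f\chi_D)$, with $c$ independent of $D$.
\end{itemize}
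\end{lemma}

\noindent
We need a chain rule in time.

\begin{lemma}\label{chain}
Let $\eta\ge0$ be Lipschitz with compact support in $\Omega$, let $\ell\ge0$ be absolutely continuous on $[0,T]$, and put $V:=v-\ell$. Let $\phi:\R\to[0,\infty)$ be continuous and such that $z\mapsto\phi(z^q-\ell(t))$ is Lipschitz on $[0,\infty)$, uniformly in $t$. Let $\Psi'=\phi$. If $u$ is a sub-solution and $\phi$ is nondecreasing, then for $0\le t_1<t_2\le T$
\[
\int\eta\Psi(V)\dx\Big|_{t_1}^{t_2}+\int_{t_1}^{t_2}\Big[\cE_t(u,\eta\phi(V))+\ell'\int\eta\phi(V)\dx\Big]\dt\le0 .
\]
The opposite inequality holds if $u$ is a super-solution and $\phi$ is nonincreasing.
\end{lemma}

\begin{proof}
The function $\varphi:=\eta\phi(V)$ lies in $C([0,T];L^{q+1})\cap L^2(0,T;W^{s,2}(\R^N))$. We use the convexity of $\Psi$, and \eqref{weak} on $[t-h,t]$ with the test function $\varphi(t)$. For a.e. $t$ this gives
\[
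\int\eta\Psi(V)\dx\Big|_{t-h}^t\le\int\varphi(t)\big(V(t)-V(t-h)\big)\dx
\le-\int_{t-h}^t\Big[\cE_{t'}(u(t'),\varphi(t))+\ell'(t')\!\int\varphi(t)\dx\Big]\dt'.
\]
Integrate over $t\in(t_1+h,t_2)$, divide by $h$, and apply Fubini's theorem on the right. The resulting time averages of $\varphi$ converge to $\varphi$ as $h\to0$, both in $L^2(t_1,t_2;W^{s,2})$ and boundedly in $L^1(\R^N)$ at each time in $(t_1,t_2)$. The first convergence handles the local part of $\cE$. The second handles the tail and $\ell'$, which are integrable in time. The left-hand side converges by continuity. For super-solutions $\Psi$ is concave and both inequalities are reversed.
\end{proof}

\noindent
Fix $b\in(0,1/q]$ and put $P:=1+b$ and $\|f\|_B:=(\fint_B|f|^P)^{1/P}$. For $E>0$ let
\[
\phi_E(z):=(z_++E)^b-E^b,\qquad\Psi_E(z):=\int_0^z\phi_E .
\]
Since $bq\le1$, the functions $\phi_E(\cdot-h)$ with $h\ge0$ are admissible in Lemma \ref{chain}. For $0\le g'\le g$, concavity gives
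\begin{equation}\label{phi}
\begin{gathered}
\phi_E(g)\le g(g+E)^{b-1}\le g^b,\qquad\phi_E(g)-\phi_E(g')\ge b(g+E)^{b-1}(g-g'),\\
c^{-1}(g-E)_+^P\le\Psi_E(g)\le g\phi_E(g).
\end{gathered}
\end{equation}
Moreover, if $u(x)>0$, then
\begin{equation}\label{uv}
|u(x)-u(y)|\le u(x)^{1-q}|v(x)-v(y)|,\qquad(u(x)-u(y))_+\ge\tfrac1qu(x)^{1-q}(v(x)-v(y))_+ .
\end{equation}

\begin{lemma}\label{alg}
Let $h\ge0$, $g:=(v-h)_+$, $\phi:=\phi_E(g)$ and $F:=u^{1-q}(g+E)\phi$, with $F:=0$ where $g=0$. If $\psi\ge0$ and $u(x)>u(y)$, then
\begin{multline*}
(u(x)-u(y))\big(\psi^2\phi(x)-\psi^2\phi(y)\big)\\
\ge\tfrac12\psi^2(x)(u(x)-u(y))(\phi(x)-\phi(y))-c\,|\psi(x)-\psi(y)|^2F(x).
\end{multline*}
\end{lemma}

\begin{proof}
We may assume $g(y)>0$. Put $\Delta:=\phi(x)-\phi(y)>0$ and $\delta:=|\psi(x)-\psi(y)|$. By Young's inequality,
\[
\psi^2\phi(x)-\psi^2\phi(y)\ge\psi^2(x)\Delta-\phi(x)(2\psi(x)\delta+\delta^2)\ge\tfrac12\psi^2(x)\Delta-3\delta^2\phi^2(x)/\Delta .
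\]
By \eqref{phi} and \eqref{uv}, $(u(x)-u(y))/\Delta\le b^{-1}u(x)^{1-q}(g(x)+E)^{1-b}$. Since $\phi\le(g+E)^b$, the claim follows.
\end{proof}

\subsection{Caccioppoli estimate}
In this subsection $u$ is a weak sub-solution with
\begin{equation}\label{norm}
B_1\Subset\Omega,\quad T\le1,\quad\Tail(u;B_{1/2}\times(0,T))\le1,\quad\sup_{t\in[0,T]}\int_{B_{7/8}}v^P\dx\le c_0,
\end{equation}
and constants may also depend on $b$ and $c_0$. We set
\[
\ell(t):=2\mathtt L\,14^{N+2s}\int_0^t\!\!\int_{\R^N\setminus B_{7/8}}\frac{u(y,t')}{|y|^{N+2s}}\dy\dt'\le c,\qquad V:=v-\ell,\qquad\varepsilon:=\frac s{2N+4s}.
\]

\begin{proposition}[Caccioppoli estimate]\label{pca}
There exists $\rho_*\in(0,1)$, with the same dependence as $c$, such that the following holds. Let $z\in B_{3/4}$, $\rho\le\rho_*$, $d:=\rho^\varepsilon$, $H\ge0$, $E\ge\rho^s$ and $t_1\in[0,T]$. Suppose that
\begin{equation}\label{por}
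\fint_{B_\sigma(x)}(V(t)-H)_+\dy\le E\Big(\frac\rho\sigma\Big)^\alpha\qquad\text{for all }x\in B_{2d}(z),\ t\in[t_1,T]
\end{equation}
holds for $\sigma=\rho$. Then, for $t\in[t_1,T]$ and with $\kappa=0$,
\begin{equation}\label{cacc}
\|(V(t)-H-5E)_+\|_{B_\rho(z)}\le c\,e^{-\kappa(t-t_1)}\sup_{x\in B_d(z)}\|(V(t_1)-H)_+\|_{B_\rho(x)}+\rho .
\end{equation}
If \eqref{por} holds for all $\sigma\in(0,\rho]$, one can take $\kappa=c^{-1}[\rho^\alpha(E+H+1)]^{-1/q'}$.
\end{proposition}

\begin{proof}
\emph{Step 1: test function.}
Let $\Lambda\ge4$, to be fixed in Step 4, and let $\rho_*$ be so small that $2\Lambda\rho\le d\le1/32$. Put
\[
\omega:=e^{-d/(\Lambda\rho)},\qquad\psi(x):=\big(e^{-|x-z|/(\Lambda\rho)}-\omega\big)_+,\qquad g:=(V-H-4E)_+,
\]
and let $\phi$ and $F$ be as in Lemma \ref{alg}, with $h=H+4E+\ell(t)$. We test with $\varphi:=\psi^2\phi$, which is supported in $\overline B_d(z)\subset B_{13/16}$. Where $g>0$ we have $g+E\le v$, so $F\le v^{b+1/q}\le1+v^P$. Define
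\[
\cD:=\iint_{\{|x-y|<\rho,\ u(x)>u(y)\}}\psi^2(x)(u(x)-u(y))(\phi(x)-\phi(y))K\dx\dy .
\]
Until $\Lambda$ is fixed, constants do not depend on it.

\smallskip\noindent
\emph{Step 2: the fractional term.}
If $|x-y|<\Lambda\rho$, then $|\psi(x)-\psi(y)|\le3|x-y|(\Lambda\rho)^{-1}(\psi(x)+\omega)$, and only points of $B_{2d}(z)$ contribute to $\cE_t(u,\varphi)$. By symmetry, Lemma \ref{alg} and \eqref{norm}, these pairs contribute at least
\[
\cD-c(\Lambda\rho)^{-2s}\int\psi^2F\dx-c\,\omega^2\rho^{-2s}.
\]
The remaining pairs contribute at least
\[
-2\mathtt L\int\varphi(x)\int_{\{|y-x|\ge\Lambda\rho\}}\frac{(u(y)-u(x))_+}{|x-y|^{N+2s}}\dy\dx .
\]
If $y\notin B_{7/8}$, then $|x-y|\ge|y|/14$, so these $y$ contribute at least $-\ell'\int\varphi$. For $y\in B_{7/8}$ and $g(x)>0$ we use $(u(y)-u(x))_+\le u(x)^{1-q}(V(y)-H)_+$, which follows from \eqref{uv}. Cover $B_{2d}(z)$ with bounded overlap by balls of radius $\rho$ centered in it, and apply \eqref{por} on each. Outside $B_{2d}(z)$ use \eqref{norm} and $|x-y|\ge d$. Since $d^{-N-2s}=\rho^{-s/2}$ and $E\ge\rho^s$,
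\[
\int_{B_{7/8}\setminus B_{\Lambda\rho}(x)}\frac{(V(y)-H)_+}{|x-y|^{N+2s}}\dy\le cE(\Lambda\rho)^{-2s}+cd^{-N-2s}\le c(\Lambda^{-2s}+\rho^{s/2})\rho^{-2s}E .
\]
As $u^{1-q}E\phi\le F$, we arrive at
\begin{equation}\label{frac}
\cE_t(u,\varphi)+\ell'\int\varphi\dx\ge\cD-c(\Lambda^{-2s}+\rho^{s/2})\rho^{-2s}\int\psi^2F\dx-c\,\omega^2\rho^{-2s}.
\end{equation}

\smallskip\noindent
\emph{Step 3: lower bounds for $\cD$.}
Let $x\in B_d(z)$ with $g(x)>0$. By \eqref{por} and Chebyshev's inequality, at least half of the points $y\in B_\rho(x)$ satisfy $V(y)-H\le2E$. For them $\phi(y)=0$ and $v(x)-v(y)\ge g(x)+E$. Hence, by \eqref{uv},
\begin{equation}\label{D1}
\cD\ge c^{-1}\rho^{-2s}\int\psi^2F\dx .
\end{equation}
Now assume \eqref{por} for all $\sigma\le\rho$. Put $w:=V(x)-H>4E$ and $\sigma:=\rho(4E/w)^{1/\alpha}$. At least half of the points $y\in B_\sigma(x)$ satisfy $V(y)-H\le w/2$. For them $v(x)-v(y)\ge w/2$ and $g(y)\le g(x)/2$, so $\phi(x)-\phi(y)\ge\frac b2\phi(x)$ by \eqref{phi}. Furthermore, since $v(x)=w+H+\ell$,
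\[
\sigma^{-2s}u(x)^{1-q}=\rho^{-2s}\Big(\frac w{4Ev(x)}\Big)^{\frac1{q'}}\ge c^{-1}[\rho^\alpha(E+H+1)]^{-\frac1{q'}} .
\]
Using $w\phi\ge\Psi_E(g)$, we obtain
\begin{equation}\label{D2}
\cD\ge4\kappa\int\psi^2\Psi_E(g)\dx
\end{equation}
with $\kappa$ as in the last sentence of the statement. For $\kappa=0$, \eqref{D2} is trivial.

\smallskip\noindent
\emph{Step 4: conclusion.}
By \eqref{D1} we can fix $\Lambda$ large and then $\rho_*$ small so that the middle term in \eqref{frac} is at most $\cD/2$ in absolute value. By Lemma \ref{chain} and \eqref{D2}, the continuous function $Y(t):=\int\psi^2\Psi_E(g)\dx$ satisfies $Y'+2\kappa Y\le c\,\omega^2\rho^{-2s}$ in the sense of distributions. Hence
\[
Y(t)\le e^{-2\kappa(t-t_1)}Y(t_1)+c\,\omega^2\rho^{-2s}.
\]
Since $\psi\ge1/2$ on $B_\rho(z)$, \eqref{phi} gives $Y(t)\ge c^{-1}\rho^N\|(V(t)-H-5E)_+\|^P_{B_\rho(z)}$. Covering $B_d(z)$ by balls of radius $\rho$ and using the exponential decay of $\psi$ gives
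\[
Y(t_1)\le c\rho^N\sup_{x\in B_d(z)}\|(V(t_1)-H)_+\|^P_{B_\rho(x)} .
\]
Finally, $P\le2$, and $\omega=\exp(-\rho^{\varepsilon-1}/\Lambda)$ decays faster than any power of $\rho$. After decreasing $\rho_*$, \eqref{cacc} follows.
\end{proof}

\section{$L^\infty$-estimates}\label{sec3}

\begin{proof}[Proof of Theorem \ref{th3}]
By H\"older's inequality we may assume $r\le q+1$, and we take $P=r/q$. We may also assume $A\le T$. Apply \eqref{scale} with $\mathtt k$ equal to the bracket in \eqref{sup}. Then $B_R(x_0)=B_1$, and $k$, $A$, $T$ and the tail are all at most $1$. We must show that $v(\cdot,t)\le c$ in $B_{1/2}$ for $t\ge cA$. Since $(u_0^q-2^q)_+\le2^q(u_0-k)_+^q$, \eqref{mor} gives
\begin{equation}\label{init}
\|(v(0)-2^q)_+\|_{B_\rho(x)}\le2^qA^{q'}\rho^{-\alpha}\qquad\text{for all }B_\rho(x)\subset B_1 .
\end{equation}

\smallskip\noindent
\emph{Step 1: the largest scale.}
Let $X(\sigma):=1+\sup_t\int_{B_\sigma}v^P\dx$, which is finite for $\sigma\le1$. For $7/8\le\sigma<\sigma'\le1$, take a cut-off function $\psi$ equal to $1$ on $B_\sigma$, supported in $B_{(\sigma+\sigma')/2}$, with $|D\psi|\le4/(\sigma'-\sigma)$. On $B_{\sigma'}\times B_{\sigma'}$ we use Lemma \ref{alg} with $h=0$ and $E=1$, for which $F\le2(1+v^{b+1/q})$. Estimating the other pairs directly, we get
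\[
\cE_t(u,\psi^2\phi_1(v))\ge-\frac c{(\sigma'-\sigma)^{N+2s}}\int_{B_{\sigma'}}(1+v^{b+\frac1q})\dx\ \Big(1+\int_{\R^N\setminus B_{1/2}}\frac{u\dy}{|y|^{N+2s}}\Big).
\]
Lemma \ref{chain} with $\ell=0$, \eqref{phi} and \eqref{init} now yield
\[
X(\sigma)\le c(\sigma'-\sigma)^{-N-2s}X(\sigma')^{(b+1/q)/P}.
\]
The exponent is less than $1$, so Young's inequality and Lemma \ref{il} give $X(7/8)\le c$. Thus \eqref{norm} holds, and Proposition \ref{pca} is available. We decrease $\rho_*$ so that $2\sum_{j\ge0}(2^{-j}\rho_*)^\varepsilon\le1/8$.

\smallskip\noindent
\emph{Step 2: the Morrey bound persists.}
Let $\rho_j:=2^{-j}\rho_*$, $R_0:=3/4$ and $R_{j+1}:=R_j-2\rho_j^\varepsilon\ge5/8$. Let $H_0:=2^q$, $E_0:=c$, and
\[
H_{j+1}:=H_j+5E_j,\qquad E_{j+1}:=c\,(A^{q'}\rho_j^{-\alpha}+\rho_j^s).
\]
We claim that, if $c$ is large enough,
\[
\|(V(t)-H_j)_+\|_{B_{\rho_j}(x)}\le E_j\qquad\text{for }x\in B_{R_j},\ t\in[0,T].
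\]
For $j=0$ this follows from Step 1. If it holds for $j$, apply \eqref{cacc} with $z\in B_{R_{j+1}}$, $\rho=\rho_j$, $H=H_j$, $E=E_j$ and $t_1=\kappa=0$. By \eqref{init} and $\|\cdot\|_{B_{\rho/2}(z)}\le2^N\|\cdot\|_{B_\rho(z)}$, the claim holds for $j+1$. Summing geometric series gives $H_j+E_j\le c(1+A^{q'}\rho_j^{-\alpha})$. Therefore, for some constant $c_1\ge1$,
\begin{equation}\label{pers}
\|v(t)\|_{B_\sigma(x)}\le c_1(1+A^{q'}\sigma^{-\alpha})\qquad\text{for }x\in B_{5/8},\ \sigma\le\rho_*,\ t\in[0,T].
\end{equation}

\smallskip\noindent
\emph{Step 3: the Morrey bound decays.}
Let $\delta\in(0,\rho_*]$ and $\Gamma\ge1$ be constants to be chosen. We redefine the sequences as follows:
\[
\sigma_n:=2^{-n}\delta A^{\frac1{2s}},\qquad E_n:=2^{-sn}c_1(1+\delta^{-\alpha}),\qquad H_0:=0,\quad t_0:=0,\quad R_0:=5/8,
\]
\[
H_{n+1}:=H_n+5E_n,\qquad t_{n+1}:=t_n+\Gamma\sigma_n^{2s},\qquad R_{n+1}:=R_n-2\sigma_n^\varepsilon\ge1/2 .
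\]
Write $E_n(\sigma):=E_n(\sigma_n/\sigma)^\alpha$. We claim that
\begin{equation}\label{Sn}
\|(V(t)-H_n)_+\|_{B_\sigma(x)}\le E_n(\sigma)\qquad\text{for }x\in B_{R_n},\ \sigma\le\sigma_n,\ t_n\le t\le T .
\end{equation}
For $n=0$ this follows from \eqref{pers}. Assume \eqref{Sn} for $n$, and let $z\in B_{R_{n+1}}$ and $\rho\le\sigma_n$. Then \eqref{por} holds on $[t_n,T]$ for all $\sigma\le\rho$, with $H=H_n$ and $E=E_n(\rho)\ge E_n\ge\rho^s$. Moreover $\rho^\alpha(E+H_n+1)\le c\,\sigma_n^\alpha E_0$, so $\kappa\ge c^{-1}E_0^{-1/q'}\sigma_n^{-2s}$. Since also $\rho\le\delta^{1-s}E$, \eqref{cacc} gives for $t\ge t_{n+1}$
\[
\|(V(t)-H_n-5E_n(\rho))_+\|_{B_\rho(z)}\le\vartheta E_n(\rho),\qquad\vartheta:=c\exp\big(-c^{-1}\Gamma E_0^{-1/q'}\big)+\delta^{1-s}.
\]
Let $\lambda\in(0,1)$. Given $\sigma\le\sigma_{n+1}$, take $\rho:=\min\{\sigma/\lambda,\sigma_n\}$. Then $E_n(\rho)\le E_n(\sigma)$ and $0\le E_n(\rho)-E_n\le\lambda^\alpha E_n(\sigma)$. Hence
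\[
\|(V(t)-H_{n+1})_+\|_{B_\sigma(z)}\le5(E_n(\rho)-E_n)+\lambda^{-N}\vartheta E_n(\rho)\le(5\lambda^\alpha+\lambda^{-N}\vartheta)E_n(\sigma).
\]
Choose first $\lambda$, then $\delta$, and finally $\Gamma$, so that $5\lambda^\alpha+\lambda^{-N}\vartheta\le2^{-s-\alpha}$. These choices do not depend on $n$ or $A$. As $2^{-s-\alpha}E_n(\sigma)=E_{n+1}(\sigma)$, we have proved \eqref{Sn} for $n+1$.

Now $H_n\uparrow H_\infty\le c$ and $t_n\uparrow t_\infty\le cA$. For $t\ge t_\infty$ and $x\in B_{1/2}$, \eqref{Sn} gives $\|(V(t)-H_\infty)_+\|_{B_{\sigma_n}(x)}\le E_n\to0$. By Lebesgue's differentiation theorem, $v(\cdot,t)\le H_\infty+\ell(t)\le c$ a.e. in $B_{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
If $A>\cM_r(u_0;x_0)$, then \eqref{mor} holds with $k=0$ for small $R$, so $\tau(x_0)\le cA$ by Theorem \ref{th3}. Next let $u_0\in L^{r_*}_{\loc}(\Omega)$ and take $r:=\max\{r_*,q+1\}$, so that $u_0\in L^r_{\loc}(\Omega)$. Then
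\[
\rho^{2s}\Big(\fint_{B_\rho(x)}u_0^r\dy\Big)^{\frac{q-1}r}\le c\,\rho^{2s(1-r_*/r)}\|u_0\|^{q-1}_{L^r(B_\rho(x))},
\]
and therefore $\cM_r(u_0;\cdot)\equiv0$. Finally, if $u\in L^{r_*}_{\loc}(\Omega_T)$, then $u(\cdot,t)\in L^{r_*}_{\loc}(\Omega)$ for a.e. $t$, and we may start from any such time.
\end{proof}

\section{Capacitary estimates}\label{sec4}
\noindent
Throughout this section $q>N/(N-2s)$, that is, $\alpha<N$. We begin with the necessary condition, for which $K$ may depend on time.

\begin{proposition}\label{nec}
Let $u$ be a weak super-solution with $u(\cdot,T)\le k$ a.e. in $B_R(x_0)\Subset\Omega$. Then
\[
\int_\Sigma u_0^q\dx\le c\,(T+k^{q-1}R^{2s})^{q'}\Cp(\Sigma)\qquad\text{for every compact }\Sigma\subset B_{R/2}(x_0).
\]
\end{proposition}

\begin{proof}
By \eqref{scale} with $\mathtt k^{q-1}=k^{q-1}+T/R^{2s}$, we may assume $B_R(x_0)=B_1$ and $k,T\le1$. We must show that $\int_\Sigma v(0)\dx\le c\Cp(\Sigma)$. Put
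\[
\gamma:=\frac{q+1}2\in(1,q),\qquad f:=\Big(\fint_0^Tu^\gamma\dt\Big)^{1/\gamma}.
\]

\smallskip\noindent
\emph{Step 1: a backward mass estimate.}
Let $B\subset B'\subset B_1$ be concentric balls with radii $\sigma<\sigma'$. Let $0\le\psi\le1$ equal $1$ on $B$ and $0$ outside $B'$, with $|D\psi|\le1/(\sigma'-\sigma)$. For $\lambda>0$ let $\phi:=1+(1+u/\lambda)^{1-\gamma}\in[1,2]$. This is a decreasing function of $v$, and its primitive satisfies $v\le\Psi(v)\le2v$.

Suppose $u(x)>u(y)$, and write $\Delta:=\phi(y)-\phi(x)\in(0,1)$ and $\delta:=|\psi(x)-\psi(y)|$. Then
\[
\psi^2\phi(x)-\psi^2\phi(y)\le-\psi^2(y)\Delta+4\psi(y)\delta+2\delta^2\le\frac{6\delta^2}\Delta,\qquad
\frac{u(x)-u(y)}\Delta\le c\lambda\Big(1+\frac{u(x)}\lambda\Big)^\gamma .
\]
If $x\notin B'$, then $\psi^2\phi(x)-\psi^2\phi(y)\le0$, and the pair may be dropped. Hence
\[
\cE_t(u,\psi^2\phi)\le\frac c{(\sigma'-\sigma)^{2s}}\int_{B'}(\lambda+\lambda^{1-\gamma}u^\gamma)\dx .
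\]
Apply Lemma \ref{chain} on $[t,T]$ with $\ell=0$, and optimize in $\lambda$. This gives
\begin{equation}\label{back}
\sup_{t\in[0,T]}\int_Bv(t)\dx\le c|B'|\Big[1+\frac1{(\sigma'-\sigma)^{2s}}\Big(\fint_{B'}f^\gamma\dx\Big)^{1/\gamma}\Big].
\end{equation}
By Jensen's inequality, $(\fint_{B'}f^\gamma)^{1/\gamma}\le(\sup_t\fint_{B'}v)^{1/q}$. Young's inequality and Lemma \ref{il} on $[\rho,2\rho]$ then give
\begin{equation}\label{mass}
\sup_{t\in[0,T]}\fint_{B_\rho(x)}v(t)\dy\le c\rho^{-\alpha}\qquad\text{whenever }B_{2\rho}(x)\subset B_1 .
\end{equation}

\smallskip\noindent
\emph{Step 2: a bound for the fractional maximal function.}
Let $\zeta(x):=(1-|x|)_+$, $\mu_t:=\zeta^\alpha v(t)$ and $\bar\mu:=\fint_0^T\mu_t\dt$. Since $\zeta\le1$, Jensen's inequality gives $\zeta^\alpha f\le\bar\mu^{1/q}$. We claim that
\begin{equation}\label{maxf}
M_{2s}\mu_t\le cM_{2s}\chi_{B_1}+c\big(M(\bar\mu^{\gamma/q})\big)^{1/\gamma}\qquad\text{in }\R^N,\text{ for all }t\in[0,T].
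\end{equation}
If $4\rho\le\zeta(x)$, then $\zeta$ is comparable to $\zeta(x)$ on $B_{2\rho}(x)\subset B_1$, and \eqref{back} gives
\[
\rho^{2s}\fint_{B_\rho(x)}\mu_t\dy\le c\rho^{2s}+c\Big(\fint_{B_{2\rho}(x)}\bar\mu^{\gamma/q}\dy\Big)^{1/\gamma}.
\]
If $4\rho>\zeta(x)$, we use Vitali's lemma to cover $B_\rho(x)\cap B_1$ by balls $B_{\zeta(y_i)/4}(y_i)$, with $y_i$ in that set, such that the balls $B_{\zeta(y_i)/20}(y_i)$ are disjoint. These smaller balls lie in $B_{2\rho}(x)\cap B_1$. By \eqref{mass}, the mean of $\mu_t$ on each covering ball is at most $c$. Hence $\int_{B_\rho(x)}\mu_t\le c|B_{2\rho}(x)\cap B_1|$. This proves \eqref{maxf}.

\smallskip\noindent
\emph{Step 3: conclusion.}
The weights $|\cdot-y|^{2s-N}$ are translates of a single $A_1$ weight. By Lemma \ref{pot}(b) with $m=q/\gamma$, \eqref{maxf}, and $M_{2s}\chi_{B_1}\le cI\chi_{B_1}$,
\[
I\big((I\mu_t)^q\big)\le cI\big((I\chi_{B_1})^q\big)+cI\bar\mu\le cI\chi_{B_1}+cI\bar\mu .
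\]
The last step holds because $I\chi_{B_1}$ is comparable to $(1+|x|)^{2s-N}$ and $q(N-2s)>N$. Since $(I\bar\mu)^q\le\fint_0^T(I\mu_t)^q\dt$, the same bound holds with $\bar\mu$ in place of $\mu_t$. Thus $\nu:=\mu_0+\bar\mu+\chi_{B_1}$ satisfies $I((I\nu)^q)\le cI\nu$. Lemma \ref{pot}(a) gives $\int_\Sigma\nu\le c\Cp(\Sigma)$, and $v(0)\le2^\alpha\nu$ in $B_{1/2}$.
\end{proof}

\noindent
Now let $K$ be independent of $t$, and let $u$ be a weak sub-solution. Fix $D:=B_R(x_0)\Subset\Omega$, and equip $\cH:=W_0^{s,2}(D)$ with the scalar product $\cE$. The function $W:=\int_0^Tu\dt$ belongs to $W^{s,2}_{\loc}(\Omega)$ and has finite tail. Hence there is a unique $S$ with
\[
S-W\in\cH,\qquad\cE(S,\varphi)=0\quad\text{for all }\varphi\in\cH .
\]
Testing with $S_-$ shows that $S\ge0$. By the Sobolev embedding $S\in L^{q_c+1}(D)$, so $S$ is a stationary weak solution in $D$ of \eqref{pm} with exponent $q_c$. By Theorem \ref{th1}, $S$ is locally bounded in $D$.

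\begin{proposition}\label{suf}
Suppose that $A>0$ and $\int_\Sigma u_0^q\dx\le A^{q'}\Cp(\Sigma)$ for every compact $\Sigma\subset D$. There is $T_0=cA$ such that, if $T_0\le t_1\le T$ and $f\in L^\infty(D)$ satisfies $0\le f\le v(t_1)$, then $Gf\le S$ in $D$. Consequently,
\begin{equation}\label{fS}
\Big(\int_Df\eta\dx\Big)^2\le\cE(\eta,\eta)\int_DfS\dx\qquad\text{for all }\eta\in\cH .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: a barrier.}
Let $\mu:=v(0)\chi_D$, $\mu_n:=\min\{\mu,n\}$, $F_n:=\mu_n+A^{-q}(I\mu_n)^q$ and $Z_n:=GF_n$. Each $\mu_n$ satisfies the capacity bound. By Lemma \ref{pot}(a) and (c),
\[
Z_n\le c_2I\mu_n\le c_2AF_n^{1/q},
\]
with $c_2$ independent of $n$. Set $T_0:=q'c_2A$ and $\theta(t):=(1-t/T_0)_+^{q'}$. Then $-\theta'Z_n\le(\theta F_n)^{1/q}$. For $t\in[0,t_1]$ define
\[
z(t):=\int_t^{t_1}u\dt'+Gf-S-\theta(t)Z_n,\qquad h(t):=(v(t)-\theta(t)F_n)_+ .
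\]
Outside $D$ we have $z(t)\le0$, so $z(t)_+\in\cH$. By \eqref{weak} and $f\le v(t_1)$,
\begin{equation}\label{zsub}
\cE(z(t),\varphi)\le\int_Dh(t)\varphi\dx\qquad\text{for }0\le\varphi\in\cH\cap L^\infty .
\end{equation}
Moreover, $\partial_tz=-u-\theta'Z_n$ belongs to $C([0,t_1];L^{q+1}(D))$, and
\begin{equation}\label{zt}
\partial_tz\le(\theta F_n)^{1/q}-u\le0\qquad\text{on }\{h>0\}.
\end{equation}

\smallskip\noindent
\emph{Step 2: an obstacle problem.}
Let $w_t$ minimize $\cE(w,w)$ among all $w\in\cH$ with $w\ge z(t)$, and let $\Phi(t)$ be the minimum value. We claim that there is a function $\lambda_t$ such that
\begin{equation}\label{LS}
\cE(w_t,\varphi)=\int_D\lambda_t\varphi\dx\quad\text{for all }\varphi\in\cH,\qquad0\le\lambda_t\le h(t)\chi_{\{w_t=z(t)\}} .
\end{equation}
This is a Lewy--Stampacchia inequality, compare \cite{SV}. We include a proof because $h(t)$ need not lie in the dual of $\cH$.

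Drop $t$ from the notation, and take $0\le\varphi\in\cH\cap L^\infty$ and $\delta>0$. Minimality gives $\cE(w,\varphi)\ge0$. The function $\xi:=(z-w+\delta\varphi)_+$ lies in $\cH$ and satisfies $0\le\xi\le\delta\varphi$, and $w-\delta\varphi+\xi$ is admissible. Using \eqref{zsub} and $\cE(z-w+\delta\varphi,\xi)\ge\cE(\xi,\xi)$, we obtain
\[
\delta\cE(w,\varphi)\le\cE(w,\xi)\le\cE(z,\xi)+\delta\cE(\varphi,\xi)-\cE(\xi,\xi)\le\int_Dh\xi\dx+\frac{\delta^2}4\cE(\varphi,\varphi).
\]
Divide by $\delta$ and let $\delta\to0$. This gives $0\le\cE(w,\varphi)\le\int_{\{w=z\}}h\varphi\dx$. By duality in $L^1(h\chi_{\{w=z\}}\dx)$, we get \eqref{LS} for bounded $\varphi$. The general case follows by truncation and monotone convergence.

\smallskip\noindent
\emph{Step 3: $\Phi$ is nonincreasing.}
For $t,t'\in[0,t_1]$, convexity, \eqref{LS} and $w_{t'}\ge z(t')$ give
\[
\Phi(t)-\Phi(t')\le2\cE(w_t,w_t-w_{t'})\le2\int_D\lambda_t\,(z(t)-z(t'))\dx .
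\]
Since $\lambda_t\le v(t)$ is bounded in $L^{(q+1)/q}(D)$, the function $\Phi$ is Lipschitz. Letting $t'\uparrow t$ and using \eqref{zt}, we find $\Phi'(t)\le2\int_D\lambda_t\partial_tz\dx\le0$ for a.e. $t$. As $h(0)\le\mu-\mu_n$ in $D$ and $z(0)\le W+Gf\in L^{q+1}(D)$,
\[
\Phi(t_1)\le\Phi(0)=\int_D\lambda_0z(0)\dx\le\int_D(\mu-\mu_n)(W+Gf)\dx\longrightarrow0\qquad\text{as }n\to\infty .
\]
But $z(t_1)=Gf-S$ does not depend on $n$. Hence $\Phi(t_1)=0$, which means that $Gf\le S$. Finally,
\[
\Big(\int_Df\eta\dx\Big)^2=\cE(Gf,\eta)^2\le\cE(\eta,\eta)\int_Df\,Gf\dx,
\]
and \eqref{fS} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
(i) Suppose that $\tau(x_0)<t<T$. By continuity in time, $u(\cdot,t)$ is bounded near $x_0$. Apply Proposition \ref{nec} on $[0,t]$ and let $R\to0$. This gives $\cC(u_0;x_0)\le ct$.

(ii) Let $A>\cC(u_0;x_0)$ and choose $R$ so small that Proposition \ref{suf} applies. It suffices to show that $\tau(x_0)\le T_0$, and we may assume $T_0<T$. In the rest of the proof, $C\ge1$ may depend on $u$.

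Let $B_\sigma(x)\subset B_{R/2}(x_0)$ and $t\in[T_0,T]$. In \eqref{fS} take $f=\min\{v(t),j\}\chi_{B_\sigma(x)}$, and take for $\eta$ a cut-off function between $B_\sigma(x)$ and $B_{2\sigma}(x)$, so that $\cE(\eta,\eta)\le c\sigma^{N-2s}$. Since $S$ is bounded in $B_{R/2}(x_0)$, letting $j\to\infty$ gives
\begin{equation}\label{subc}
\fint_{B_\sigma(x)}v(t)\dy\le C\sigma^{-2s}.
\end{equation}
Move the time origin to $T_0$ and apply \eqref{scale}, mapping $B_{R/2}(x_0)$ onto $B_1$. For $\mathtt k$ large, \eqref{norm} holds with $P=1+1/q$ and $c_0=1$. Since $\alpha>2s$, \eqref{subc} implies \eqref{por} for all $\sigma\le\rho$, with $H=0$ and $E=C\rho^{-2s}$. Thus $\kappa\ge\rho^{-2s/q}/C$. For each fixed $t>0$ and all $z\in B_{3/4}$, \eqref{cacc} yields
\[
\|v(t)\|_{B_\rho(z)}\le C\rho^{-2s}+C\rho^{-N}\exp\big(-t\rho^{-2s/q}/C\big)=o(\rho^{-\alpha})\qquad\text{as }\rho\to0 .
\]
In the original variables, this says that $\cM_{q+1}(u(\cdot,t);x_0)=0$ for every $t\in(T_0,T)$. Theorem \ref{th1}, started at such times, gives $\tau(x_0)\le T_0$.
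\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $u(\cdot,t)=0$, then Proposition \ref{nec} with $k=0$ and $R\to\infty$ gives $A\le ct$. Conversely, let $t>cA$ and $D=B_R$. Now $W\in\dot W^{s,2}$, and $W-S$ is the $\cE$-orthogonal projection of $W$ onto $W_0^{s,2}(B_R)$. Hence $S\to0$ in $\dot W^{s,2}\subset L^{q_c+1}(\R^N)$ as $R\to\infty$. By \eqref{fS}, $\int f\eta\dx=0$ for all $\eta\in C_0^\infty(\R^N)$ and all bounded, compactly supported $f$ with $0\le f\le v(t)$. So $v(t)=0$.
\end{proof}

\section{Examples}\label{sec5}
\noindent
We justify Remark \ref{rmsharp}. Let $q>q_c$ and $K=|x-y|^{-N-2s}$.

\smallskip\noindent
\textbf{Example 1}: $L^{r_*,\infty}$ is not enough. Put $a:=2s/(q-1)\in(0,N-2s)$. Then $-\mathcal L^s_K|x|^{-a}=c_a|x|^{-aq}$ with $c_a>0$. This gives the well-known separable solution (see \cite{VV,BPQ})
\[
u(x,t)=\Big(\frac{c_a}{q'}\,\frac{(A-t)_+}{|x|^{2s}}\Big)^{\frac1{q-1}},\qquad0<A\le T .
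\]
It has the regularity required in Definition \ref{def} precisely because $q>q_c$. Every time slice lies in $L^{r_*,\infty}(\R^N)$, and $\tau(0)=A$. For $q<r<r_*$, the density $\cM_r(u_0;0)$ is a fixed multiple of $A$. So the waiting time in Theorem \ref{th1} also has the correct order.

\smallskip\noindent
\textbf{Example 2}: $r=q$ is not enough. Let $\Sigma\subset B_{1/2}$ be a self-similar Cantor set of dimension $N-\alpha$. It carries a probability measure $\nu$ with $\nu(B_\rho(x))\le c\rho^{N-\alpha}$. Since its $(N-\alpha)$-dimensional Hausdorff measure is finite, $\Cp(\Sigma)=0$ by \cite[Theorem 5.1.9]{AH}. Mollifying $\nu$ and using the outer regularity of $\Cp$, we obtain bounded functions $f_n\ge0$, supported in compact sets $\Sigma_n\subset B_1$, such that
\[
\int f_n\dx=1,\qquad\fint_{B_\rho(x)}f_n\dy\le c\rho^{-\alpha}\ \text{ for all balls},\qquad\Cp(\Sigma_n)\le4^{-n}.
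\]
Define
\[
u_0^q(x):=\sum_{n\ge1}2^{-n}\lambda_n^{-\alpha}f_n(x/\lambda_n),\qquad\lambda_n\in(0,1).
\]
The condition $q>q_c$ is equivalent to $\alpha<(N+2s)/2$. Hence, if $\lambda_n\to0$ fast enough, the series converges in $L^{2N/(N+2s)}(B_1)$. This space embeds in $L^{1+1/q}(B_1)$ and in the dual of $W_0^{s,2}(B_1)$. The gradient flow of $\frac q{q+1}\int|v|^{1+1/q}$ in that dual space gives, for every $T$, a nonnegative weak solution in $B_1\times[0,T]$ with datum $u_0$; see \cite[Th\'eor\`eme 3.6]{Br} and \cite{BII}.

The $n$-th term of the series is bounded, and its mean over any ball of radius $\rho$ is at most $c2^{-n}\rho^{-\alpha}$. Therefore $\cM_q(u_0;\cdot)\equiv0$. On the other hand,
\[
\int_{\lambda_n\Sigma_n}u_0^q\dx\ge2^{-n}\lambda_n^{N-\alpha}\ge2^n\Cp(\lambda_n\Sigma_n),
\]
so $\cC(u_0;0)=\infty$. By Theorem \ref{th2}(i), $\tau(0)=T$ for every $T$: the solution never becomes bounded near the origin.

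\end{document}
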